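\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\cT{\mathcal{T}}
\def\fS{\mathfrak{S}}
\def\one{\mathbf{1}}
\def\om{\omega}
\def\al{\alpha}
\def\ep{\epsilon}
\def\la{\lambda}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Gap labelling for spreading speeds]{Gap labelling and locking of spreading speeds for monostable lattice equations in time heterogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study monostable equations on $\Z^d$, not necessarily of KPP type, whose time dependence is given by a minimal and uniquely ergodic flow. A spreading speed is called locked if no small change of the reaction alters it. We first prove a gap labelling theorem: a locked speed in the direction $p$ equals $p\cdot v$, where the coordinates of $v$ are rational multiples of Schwartzman winding numbers of the medium. The corresponding winding locates the front up to a bounded error. Next, we show that every positive label occurs. Finally, we prove a dichotomy: either the medium has no nonzero winding number and no speed is locked, or locking is open and dense among the reactions whose speed is not linearly determined. The results hold in every dimension and every direction, rational or irrational.
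\end{abstract}

\maketitle

\section{Introduction}

This paper concerns spreading speeds and transition fronts of the lattice equation
\begin{equation}\label{main}
\dot u_z(t)=\sum_{|z'-z|=1}\big(u_{z'}(t)-u_z(t)\big)+F(\om\cdot t,u_z(t)),\qquad z\in\Z^d,
\end{equation}
in a time heterogeneous medium $\om\in\Omega$. Our standing assumptions are the following.

\medskip
\noindent{\bf (H0)} $(\om,t)\mapsto\om\cdot t$ is a continuous, minimal and uniquely ergodic flow on a compact metric space $\Omega$, with invariant probability measure $\mathbb P$.

\medskip
\noindent{\bf (H1)} $F$ and $F_u$ are continuous on $\Omega\times[0,1]$, and $F(\om,0)=F(\om,1)=0$.

\medskip
\noindent{\bf (H2)} $F(\om,u)>0$ for $0<u<1$, and $F_u(\om,0)>0>F_u(\om,1)$.

\medskip
Assumption (H0) covers constant, periodic and almost periodic media, as well as Sturmian, primitive substitution and many weakly mixing media. Let $\M$ be the set of reactions satisfying (H1) and (H2). We measure perturbations by their effect on the growth rate, and put
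$$
\|F-G\|=\sup_{\om\in\Omega,\ 0<u<1}\frac{|F(\om,u)-G(\om,u)|}{u(1-u)},\qquad F^\la=F+\la u(1-u).
$$
Note that $F^\la\in\M$ for small $|\la|$.

Fix a direction $p\in\R^d\setminus\{0\}$. We call $u^0:\Z^d\to[0,1]$ {\it front-like} if $u^0_z=0$ for large $p\cdot z$ and $\liminf_{p\cdot z\to-\infty}u^0_z>0$. Let $u(t;\om,u^0)$ be the solution of \eqref{main} equal to $u^0$ at $t=0$.

\begin{definition}[Spreading speed interval]
The spreading speed interval of $F$ in the direction $p$ is $[c_*(F),c^*(F)]$, where
\begin{align*}
c_*(F)&=\sup\Big\{c:\ \lim_{t\to\infty}\ \inf_{\om\in\Omega,\ p\cdot z\le ct}u_z(t;\om,u^0)=1\ \text{ for all front-like }u^0\Big\},\\
c^*(F)&=\inf\Big\{c:\ \lim_{t\to\infty}\ \sup_{\om\in\Omega,\ p\cdot z\ge ct}u_z(t;\om,u^0)=0\ \text{ for all front-like }u^0\Big\}.
\end{align*}
\end{definition}

Linearization at $u=0$ predicts the speed
\begin{equation}\label{linear}
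c_0(F)=\min_{\mu>0}\frac{h(\mu)+\int F_u(\om,0)\,d\mathbb P}{\mu},\qquad h(\mu)=\sum_{j=1}^d(2\cosh\mu p_j-2).
\end{equation}
The prediction is correct under the KPP condition $F(\om,u)\le F_u(\om,0)u$. For one-dimensional lattices in time heterogeneous media, see Shen \cite{Sh} and Cao and Shen \cite{CS}. The latter paper, which is our starting point, also constructs transition fronts with continuous profiles. Further results in the linearly determined regime can be found in \cite{CS2,JZ,NR,VT}. Without the KPP condition, the theory of monotone systems \cite{LZ,We} provides spreading speeds in constant and periodic media, but gives little information on their values. A basic question is then whether a uniformly higher growth rate must produce a faster invasion.

On a lattice the answer can be negative. For autonomous bistable equations the speed may stay equal to zero over an interval of parameters, while nonzero speeds vary strictly monotonically \cite{CMV,MP}. In discrete time there are plateaus at nonzero rational speeds, which were established for piecewise linear bistable maps in \cite{CAV,CF}. Wang, Matin, George and Korolev \cite{WMGK} found the same phenomenon in invasion models and proposed locked fronts as a class alongside pulled and pushed ones. Holzer, Richey, Rush and Schmidgall \cite{HRRS} constructed such fronts for a piecewise linear growth law. These works treat particular models that are periodic in time. To our knowledge, it was not known which speeds can lock in an aperiodic medium, nor whether locking is exceptional or typical for \eqref{main}, even in a periodic medium. We answer both questions.

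\begin{definition}[Pushed and locked reactions]
A reaction $F\in\M$ is {\rm pushed} if $c_*(F)>c_0(F)$. It is {\rm locked} if $\la\mapsto c_*(F^\la)$ is constant near $\la=0$. Both notions refer to the direction $p$.
\end{definition}

By comparison, $F$ is locked if and only if $c_*$ is constant on a neighborhood of $F$ in $\M$.

The answers depend on a topological invariant of the medium. Let $\T^n=\R^n/\Z^n$. For a continuous map $\chi:\Omega\to\T^n$, let $I_\chi(t,\om)\in\R^n$ be the increment, from $s=0$ to $s=t$, of a continuous lift of $s\mapsto\chi(\om\cdot s)$. By unique ergodicity, $I_\chi(t,\om)/t$ converges uniformly as $t\to\infty$ to a constant $A(\chi)$. The {\it Schwartzman group} \cite{Sc} is
$$
\fS=\{A(\chi):\chi\in C(\Omega,\T)\}.
$$
It is countable, since $A$ is locally constant on the separable space $C(\Omega,\T)$. We define the set of {\it labels} by
$$
\mathcal L_p=\{p\cdot v/m:\ v\in\fS^d,\ m=1,2,\dots\}.
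$$
We first prove that locked speeds are labels.

\begin{theorem}\label{thm1}
Let $F\in\M$ be locked. Then there are an integer $m\ge1$ and a continuous map $\chi:\Omega\to\T^d$ such that the following hold with $\xi(t,\om)=p\cdot I_\chi(t,\om)/m$.
\begin{itemize}
\item[(1)] $c_*(F)=c^*(F)=p\cdot A(\chi)/m\in\mathcal L_p$.
\item[(2)] For every front-like $u^0$ and $\ep>0$ there is $R$ such that, for all $\om\in\Omega$ and $t\ge R$,
\begin{align*}
u_z(t;\om,u^0)&\ge1-\ep&&\text{if }p\cdot z\le\xi(t,\om)-R,\\
u_z(t;\om,u^0)&\le\ep&&\text{if }p\cdot z\ge\xi(t,\om)+R.
\end{align*}
\item[(3)] For every $\om$, equation \eqref{main} has a transition front, in the sense of \cite{BH}, with interface location $\xi(\cdot,\om)$. That is, it has an entire solution which tends to $1$ and to $0$, uniformly in $t$, as $p\cdot z-\xi(t,\om)$ tends to $-\infty$ and to $+\infty$, respectively.
\end{itemize}
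\end{theorem}

\begin{remark}
(1) If $G-F\ge\ep u(1-u)$ for some $\ep>0$ and $c_*(F)\notin\mathcal L_p$, then $c_*(G)>c_*(F)$. Indeed, otherwise $F^{\ep/2}$ would be locked.

(2) In an almost periodic medium, every continuous map $\Omega\to\T$ is homotopic to a character. Hence $\fS$ is the frequency module (with $e^{2\pi i\nu t}$ having frequency $\nu$), and a locked front is located at $c_*t+O(1)$. For instance, if $d=p=1$ and the medium is quasi-periodic with frequencies $\nu_1,\dots,\nu_n$, then $\mathcal L_p=\Q\nu_1+\dots+\Q\nu_n$.
\end{remark}

Next, we show that the list of labels is exact.

\begin{theorem}\label{thm2}
$\{c_*(F):F\in\M\text{ is locked}\}=\mathcal L_p\cap(0,\infty)$.
\end{theorem}

We then prove that locking is typical as soon as it is possible.

\begin{theorem}\label{thm3}
The pushed reactions form an open subset of $\M$.
\begin{itemize}
\item[(1)] If $\fS=\{0\}$, then no reaction is locked, and $c_*(F^\la)$ is strictly increasing in $\la$ for every $F\in\M$.
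\item[(2)] If $\fS\ne\{0\}$, then the locked reactions form an open and dense subset of the pushed ones.
\end{itemize}
\end{theorem}

\begin{remark}
(1) Part (2) applies to every nonconstant periodic or almost periodic medium. It implies that, on an open and dense subset of $\M$, the speed $c_*$ is either given by the linear formula \eqref{linear} or locally constant and equal to a label. Density refers to the distance $\|\cdot\|$; we make no claim in topologies that control $F_u$.

(2) These theorems are nonlinear counterparts of gap labelling \cite{J,JM} and generic gap opening \cite{ABD} for Schr\"odinger operators, with $c_*(F^\la)$ in the role of the integrated density of states. The closest nonlinear results concern forced circle maps: labelling over an irrational rotation by Bjerkl\"ov and J\"ager \cite{BJ}, and density of mode-locking by Wang, Zhou and J\"ager \cite{WZJ} and Zhang \cite{Zh}. We do not reduce \eqref{main} to a circle map. In an irrational direction the group $p\cdot\Z^d$ is dense in $\R$, so front positions modulo lattice translations do not form a circle.
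\end{remark}

The proofs return to the question of continuity of profiles. We regularize the evolution by averaging the positions of nearby level sets, and show that the regularized system has a front depending continuously on $\om$. If its profile has jumps, following them backward in time produces the map $\chi$. If the profile is continuous, a gain in height becomes a gain in position, which excludes locking. In the latter case, a small staircase-shaped perturbation of the reaction locks the front.

The remaining sections are arranged as follows. Section 2 contains basic estimates and two lemmas on minimal systems. Section 3 constructs the regularized fronts. Theorem \ref{thm1} is proved in Section 4, and Theorems \ref{thm2} and \ref{thm3} in Section 5.

\section{Preliminary}

In this section, we collect properties of planar solutions, discretize time, and prove two lemmas of topological dynamics.

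Put $\Gamma=p\cdot\Z^d$. As in \cite{CS}, we use the space continuous equation
\begin{equation}\label{planar}
U_t=HU+F(\om\cdot t,U),\quad x\in\R,\qquad H\phi(x)=\sum_{j=1}^d\big(\phi(x+p_j)+\phi(x-p_j)-2\phi(x)\big).
\end{equation}
If $U$ solves \eqref{planar}, then $U(t,p\cdot z)$ solves \eqref{main}. Let $S_t=S_t^\om$ be the solution operator of \eqref{planar}. A {\it profile} is a nonincreasing right-continuous function $\R\to[0,1]$. Every front-like datum lies between two profiles $\eta\one_{x<-R}$ and $\one_{x<R}$, so $c_*$ and $c^*$ may be computed from \eqref{planar}.

We have $He^{-\mu x}=h(\mu)e^{-\mu x}$ and $e^{tH}\phi(x)=\sum_zk_t(z)\phi(x+p\cdot z)$, where $k_t>0$ is the transition probability of the simple random walk in continuous time.

Reactions are extended affinely, in a $C^1$ way, outside $[0,1]$. The comparison principle holds for bounded sub- and super-solutions which are Lipschitz in $t$, also when the reaction depends on $x$; the proof of \cite[Proposition 2.1]{CS} applies. For comparison with a $[0,1]$-valued solution, a super-solution need only satisfy its inequality where it is less than $1$, and a sub-solution where it is positive.

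\begin{proposition}\label{basic}
Let $F\in\M$ and $|F_u|\le\Lambda$.
\begin{itemize}
\item[(1)] $S_t$ preserves order, maps profiles to profiles, and commutes with translations. It is continuous in $(t,\om,F)$ in the supremum norm, uniformly in the datum. For $[0,1]$-valued $\phi,\psi$,
\begin{gather}
|S_t\phi-S_t\psi|\le e^{\Lambda t}e^{tH}|\phi-\psi|,\label{lip}\\
S_t\phi\ge e^{tH}\phi,\qquad 1-S_t\phi\ge e^{-\Lambda t}e^{tH}(1-\phi).\label{pos}
\end{gather}
\item[(2)] Let $0<\eta<1$. As $x\to-\infty$, $S_t(\eta\one_{x<0})$ tends to the spatially constant solution $S_t\eta$, locally uniformly in $t$. Moreover $S_t\eta\to1$ as $t\to\infty$. Both limits are uniform in $\om$ and over the reactions $F^\la$ with $|\la|$ small.
\item[(3)] If $S_T^\om(\eta\one_{x<0})\ge\eta\one_{x<cT}$ for some $T>0$, some $\eta\in(0,1)$ and all $\om$, then $c_*(F)\ge c$.
\end{itemize}
\end{proposition}

\begin{proof}
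Part (1) follows from comparison with linear equations. Part (2) follows from \eqref{lip} and the positive lower bound on $F/(u(1-u))$. For (3), part (2) puts any front-like solution above a translate of $\eta\one_{x<0}$ after a bounded time. We iterate the hypothesis and apply (2) once more.
\end{proof}

\begin{lemma}\label{lower}
We have $0<c_0\le c_*\le c^*<\infty$ on $\M$. The pushed reactions form an open set, which contains all locked reactions.
\end{lemma}

\begin{proof}
Exponential super-solutions give $c^*<\infty$. Let $0<c<c_0$ and $\bar a=\int F_u(\om,0)\,d\mathbb P$. Then
$$
3\ep:=\bar a-\sup_{\mu>0}(\mu c-h(\mu))>0 .
$$
By Cram\'er's theorem, $e^{TH}\one_{x<0}\ge e^{-(\bar a-2\ep)T}$ on $\{x<cT\}$ for large $T$. If $T$ is large and then $\eta$ is small, unique ergodicity and linearization give
$$
S_T(\eta\one_{x<0})\ge\eta e^{(\bar a-2\ep)T}e^{TH}\one_{x<0}.
$$
Proposition \ref{basic}(3) yields $c_*\ge c$, and hence $c_*\ge c_0$.

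If $c<c_*(F)$, then $S_T(\frac12\one_{x<0})\ge\frac34\one_{x<cT}$ for some $T$ and all $\om$. By Proposition \ref{basic}(1) and (3), $c_*\ge c$ near $F$. Thus $c_*$ is lower semicontinuous. Since $c_0$ is continuous, the pushed set is open. Finally, if $F$ is locked, then $c_*(F)=c_*(F^\la)\ge c_0(F^\la)>c_0(F)$ for small $\la>0$.
\end{proof}

A {\it sampling} consists of a compact set $\Sigma\subset\Omega$ meeting every orbit and a continuous function $\tau:\Sigma\to(0,\infty)$, such that $\theta\om=\om\cdot\tau(\om)$ is a minimal and uniquely ergodic homeomorphism of $\Sigma$. We write $\langle g\rangle$ for the mean of $g\in C(\Sigma)$ with respect to the $\theta$-invariant measure.

We also use the following smoothing. For $\chi\in C(\Omega,\T^n)$, the map $\chi_T=\chi+\frac1T\int_0^TI_\chi(s,\cdot)\,ds$ satisfies
\begin{equation}\label{smooth}
A(\chi_T)=A(\chi),\qquad \frac{d}{dt}I_{\chi_T}(t,\om)=\frac{I_\chi(T,\om\cdot t)}{T}\to A(\chi)\quad\text{uniformly as }T\to\infty .
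\end{equation}

\begin{lemma}\label{sampling}
\begin{itemize}
\item[(1)] For all but countably many constants $\tau>0$, $(\Omega,\tau)$ is a sampling.
\item[(2)] If $\fS\ne\{0\}$, there are a sampling and $\chi_1\in C(\Omega,\T)$ such that the flow is the suspension of $\theta$ with roof $\tau$, and $I_{\chi_1}(\tau(\om),\om)=1$ on $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The flow has countably many $L^2$ eigenvalues, so $\mathbb P$ is ergodic for $\theta$ for all but countably many $\tau$. The time translates over $[0,\tau]$ of any $\theta$-invariant probability measure are $\theta$-invariant and average to $\mathbb P$. By ergodicity they equal $\mathbb P$. So $\theta$ is uniquely ergodic, and it is minimal because $\mathbb P$ has full support.

(2) By \eqref{smooth}, there is $\chi_1$ with a positive continuous derivative along the flow. Take $\Sigma=\chi_1^{-1}(0)$ and let $\tau$ be the first return time.
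\end{proof}

The next lemma is in the spirit of the Gottschalk--Hedlund theorem \cite{GH} and its version for isometries \cite{CNP}, but the maps here need not be invertible. Let $\X$ be the set of continuous nonincreasing functions on an interval $[0,b]$, with the supremum distance, and write $\osc=\max-\min$. Given maps $\cT_\om:\X\to\X$, an {\it orbit} over $\om$ is a sequence with $X_{n+1}=\cT_{\theta^n\om}X_n$.

\begin{lemma}\label{section}
Let $\theta$ be a minimal homeomorphism of a compact metric space $\Sigma$. Assume that
\begin{itemize}
\item[(i)] $\cT_\om$ preserves order, and $\cT_\om(X+c)=\cT_\om X+c$ for $c\in\R$;
\item[(ii)] $\cT_\om X$ is continuous in $\om$;
\item[(iii)] for each $L$, the set $\{\cT_\om X:\om\in\Sigma,\ \osc X\le L\}$ is equicontinuous;
\item[(iv)] some forward orbit has bounded oscillation.
\end{itemize}
Then there are continuous maps $\om\mapsto X_\om\in\X$ and $\rho:\Sigma\to\R$ with $\cT_\om X_\om=X_{\theta\om}+\rho(\om)$.
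\end{lemma}

\begin{proof}
By (i),
\begin{equation}\label{top}
\max(\cT_\om X-\cT_\om Y)\le\max(X-Y).
\end{equation}
Hence $\cT$ is jointly continuous, and it increases neither $\|X-Y\|_\infty$ nor $\osc(X-Y)$.

Let $L$ be the bound in (iv). Let $\mathcal A_\om$ be the set of $X_0$ with $X_0(0)=0$ that belong to an entire orbit $(X_n)_{n\in\Z}$ over $\om$ with $\osc X_n\le L$ for all $n$. We give it the metric $\osc(X-Y)$. By (iii), (iv) and minimality, these sets are nonempty and their graph over $\Sigma$ is compact. The map $Y\mapsto\cT_\om Y-(\cT_\om Y)(0)$ is nonexpansive from $\mathcal A_\om$ onto $\mathcal A_{\theta\om}$.

Call a map {\it noncontracting} if it decreases no distance. Taking right inverses gives noncontracting maps $\mathcal A_\om\to\mathcal A_{\theta^{-n}\om}$. Given $\om'$, choose $n_k$ with $\theta^{-n_k}\om\to\om'$. A pointwise limit along an ultrafilter gives a noncontracting map $\mathcal A_\om\to\mathcal A_{\om'}$. It is classical that a noncontracting self-map of a compact metric space is a surjective isometry. Composing maps in both directions, we see that every noncontracting map between two of the sets $\mathcal A_\om$ is a surjective isometry. In particular, $\cT_\om$ induces an isometry. Applying \eqref{top} to both $(X,Y)$ and $(Y,X)$, we conclude that \eqref{top} is an equality on $\mathcal A_\om+\R$.

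Fix $\om_0$ and a probability measure on $\mathcal A_{\om_0}$ invariant under its compact isometry group. Its image $\Pi_\om$ under an isometry onto $\mathcal A_\om$ does not depend on the isometry. If $\om_n\to\om$, isometries $\mathcal A_{\om_0}\to\mathcal A_{\om_n}$ converge uniformly, along a subsequence, to an isometric map into $\mathcal A_\om$, which is necessarily onto. So $\mathcal A_\om$ is Hausdorff continuous and $\Pi_\om$ is weakly continuous in $\om$. Define
$$
s_\om(X)=\int\max(X-Y)\,d\Pi_\om(Y),\qquad\rho(\om)=\int(\cT_\om Y)(0)\,d\Pi_\om(Y).
$$
Equality in \eqref{top} gives $s_{\theta\om}(\cT_\om X)=s_\om(X)+\rho(\om)$ on $\mathcal A_\om+\R$. The compact sets $\mathcal B_\om=\{X-s_\om(X):X\in\mathcal A_\om\}$ therefore vary continuously and satisfy $\cT_\om\mathcal B_\om=\mathcal B_{\theta\om}+\rho(\om)$. Their pointwise maxima $X^+_\om$ and minima $X^-_\om$ are continuous in $\om$, and
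$$
\cT_\om X^+_\om\ge X^+_{\theta\om}+\rho(\om),\qquad\cT_\om X^-_\om\le X^-_{\theta\om}+\rho(\om).
$$

Put $X^0=X^+$ and $X^{n+1}_{\theta\om}=\cT_\om X^n_\om-\rho(\om)$. This sequence is nondecreasing and bounded above by $X^-+C$ for some constant $C$. By (iii), $X^n_\om$ converges in $\X$ for each $\om$, and the limit $X_\om$ satisfies the required identity.

It remains to prove continuity. Let $o(\om)=\limsup_{\om',\om''\to\om}\|X_{\om'}-X_{\om''}\|_\infty$. This function is upper semicontinuous. It vanishes somewhere by Baire's theorem, since $X$ is a pointwise limit of continuous maps. Nonexpansiveness gives $o(\theta\om)\le o(\om)$. As backward orbits are dense, $o(\om)\le\inf_{n\ge0}o(\theta^{-n}\om)=0$.
\end{proof}

The last lemma of this section is the source of the labels.

\begin{lemma}\label{label}
Let $(\Sigma,\tau)$ be a sampling, let $\rho,a_1,\dots,a_n\in C(\Sigma)$, and let $E\subset\Gamma$ be finite. Suppose that nonempty sets $P_\om\subset\{a_1(\om),\dots,a_n(\om)\}$ satisfy
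$$
P_{\theta\om}+\rho(\om)\subset P_\om+E\qquad(\om\in\Sigma).
$$
Then there are $m\ge1$ and continuous maps $\chi:\Sigma\to\T^d$, $r:\Sigma\to\R^d$, $g:\Sigma\to\R$ such that
\begin{equation}\label{resonant}
m\rho=p\cdot r+g\circ\theta-g,\qquad r\equiv\chi\circ\theta-\chi\pmod{\Z^d}.
\end{equation}
The means $\langle\rho\rangle$ of all functions of the form \eqref{resonant} form a countable set.
\end{lemma}

\begin{proof}
A {\it chart} is a nonempty open set $O\subset\Sigma$ with functions $b_1,\dots,b_m\in C(O)$ such that, for some finite $E'\subset\Gamma$,
$$
P_\om\subset\{b_1(\om),\dots,b_m(\om)\}+E'\qquad(\om\in O).
$$
Charts exist, and we only consider those with the least possible $m$. If $(O,b_i)$ is a chart, so is $(\theta O,(b_i-\rho)\circ\theta^{-1})$. By minimality of $\theta$, charts cover $\Sigma$.

We claim that, for two charts $(O,b_i)$ and $(O',b_i')$, the function $\sum b_i-\sum b'_i$ is locally constant and $\Gamma$-valued on $O\cap O'$. Take a symmetric set $E'$ that serves for both charts, and let $E_k$ be its $k$-fold sumset.

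For each $i$, the points where $b_i(\om)\in P_\om+E'$ are dense in $O\cap O'$. Otherwise $b_i$ could be omitted on an open subset, contrary to the choice of $m$. At these points $b_i\in\{b'_1,\dots,b'_m\}+E_2$. This is a closed condition, so it holds throughout $O\cap O'$. Likewise, for $i\ne i'$, the relatively closed set where $b_i-b_{i'}\in E_4$ has empty interior, since $b_i$ could be omitted there. Outside these sets, distinct $b_i$ are matched with distinct $b'_j$. Hence $\sum b_i-\sum b'_i\in E_{2m}$ on a dense subset of $O\cap O'$. Since $E_{2m}$ is finite, the claim follows.

Cover $\Sigma$ by finitely many charts $O_j$, and let $\sigma_j$ be the sum of the functions of the $j$th chart. By the claim, $\sigma_j-\sigma_k$ on $O_j\cap O_k$, and
$$
\gamma_{jk}=m\rho+\sigma_k\circ\theta-\sigma_j\quad\text{on }O_j\cap\theta^{-1}O_k,
$$
are locally constant and $\Gamma$-valued. The group $\Gamma$ is free abelian, so there is a homomorphism $\iota:\Gamma\to\Z^d$ with $p\cdot\iota(x)=x$. Take a partition of unity $\eta_k$ subordinate to the cover, and put $y_j=\sum_k\eta_k\,\iota(\sigma_j-\sigma_k)$ on $O_j$. Then $y_j-y_k=\iota(\sigma_j-\sigma_k)$ on overlaps. Consequently
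$$
\chi=-y_j\bmod\Z^d,\qquad g=p\cdot y_j-\sigma_j,\qquad r=\iota(\gamma_{jk})+y_j-y_k\circ\theta
$$
do not depend on $j$ and $k$. They are continuous and satisfy \eqref{resonant}.

Finally, the pairs $(\chi,r)$ with $r\equiv\chi\circ\theta-\chi$ form a separable metric space. For two nearby pairs we have $\chi'=\chi+y$ with $y\in C(\Sigma,\R^d)$ small, and then $r'-r=y\circ\theta-y$. So $\langle r\rangle$ is locally constant and takes countably many values.
\end{proof}

\section{Regularized fronts}

In this section, we construct fronts of a regularized evolution, prove a dichotomy for their profiles, and compare them with solutions of \eqref{main}.

Fix a pushed reaction $F$ and a sampling $(\Sigma,\tau)$. Put $a(\om)=F_u(\om,0)$ and $\bar a=\int a\,d\mathbb P$. Choose $c'\in(c_0(F),c_*(F))$, and then $0<\mu<\nu$ and $\gamma>0$ with
\begin{equation}\label{exponents}
h(s)+\bar a+4\gamma<sc'\qquad\text{for }s=\mu,\nu.
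\end{equation}
After decreasing $\gamma$, there are $\Lambda,\la_0>0$ and $\al\in(0,\frac14)$ such that every $G=F^\la$ with $|\la|\le\la_0$ satisfies
\begin{equation}\label{structure}
\begin{gathered}
|G_u|\le\Lambda,\qquad G\ge\gamma u(1-u)\ \text{ on }[0,1],\\
G_u\le a(\om)+\gamma\ \text{ for }u\le2\al,\qquad G_u\le-\gamma\ \text{ for }u\ge1-2\al .
\end{gathered}
\end{equation}
From now on $S_t$ refers to such a $G$. The constants $C$ do not depend on $\om$, on $\la$, or on the small parameter $\delta$ introduced next. The constants $C_\delta$ may depend on $\delta$.

Let $b=1-\sqrt\delta$. For small $\delta$, spatially constant solutions satisfy
\begin{equation}\label{raise}
S^\om_{\tau(\om)}\ell\ge\ell+5\delta\qquad(1-\al\le\ell\le b).
\end{equation}
We regard $X\in\X$ as the positions of the levels of the profile
$$
\phi_X(x)=\big|\{\ell\in[0,b]:X(\ell)>x\}\big|.
$$
For a profile $\psi$, put $\psi^{-1}(\ell)=\sup\{x:\psi(x)>\ell\}$. Define
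\begin{equation}\label{defT}
(\cT_\om X)(\ell)=\frac1\delta\int_\delta^{2\delta}\psi^{-1}(\ell+s)\,ds,\qquad\psi=S^\om_{\tau(\om)}\phi_X .
\end{equation}
Since $\psi^{-1}(\ell+2\delta)\le(\cT_\om X)(\ell)\le\psi^{-1}(\ell+\delta)$, we have
\begin{equation}\label{loss}
\psi-\sqrt\delta\le\min\{b,(\psi-2\delta)_+\}\le\phi_{\cT_\om X}\le(\psi-\delta)_+ .
\end{equation}

Condition (i) of Lemma \ref{section} is clear. If $\osc X\le L$, then \eqref{lip} and \eqref{raise} bound $|\psi^{-1}-X(0)|$ on $[\delta/2,b+3\delta]$ by a constant $M$ depending only on $L$ and $\delta$. Hence $\cT_\om X$ is $2M/\delta$-Lipschitz. Also, changing $\psi$ uniformly by $s\le\delta/2$ changes $\cT_\om X$ by at most $2Ms/\delta$. This proves (ii), (iii), and continuity in $\la$.

To an orbit $(X_n)$ over $\om$ we associate the times $t_0=0$, $t_{n+1}=t_n+\tau(\theta^n\om)$, and the functions
$$
U(t)=S^{\theta^n\om}_{t-t_n}\phi_{X_n}\quad(t_n\le t<t_{n+1}),\qquad J(t)=U(t)^{-1}(1-\al).
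$$
By \eqref{lip} and \eqref{loss}, for $t-s$ in a bounded subset of $[0,\infty)$,
\begin{equation}\label{shadow}
S^{\om\cdot s}_{t-s}U(s)-C\sqrt\delta\le U(t)\le S^{\om\cdot s}_{t-s}U(s).
\end{equation}
The next proof adapts an argument of Zlato\v s \cite{Zl}, which compares the front with its exponential envelope.

\begin{lemma}\label{width}
Let $\la_0$ and $\delta$ be small. Every entire orbit with bounded oscillation satisfies, for $s\le t$,
\begin{equation}\label{apriori}
\begin{gathered}
c'(t-s)-C\le J(t)-J(s)\le C(1+t-s),\\
U(t,x)\le Ce^{-\nu(x-J(t))},\qquad\osc X_n\le C_\delta,
\end{gathered}
\end{equation}
with constants independent of the orbit. The forward orbit of $X_0=0$ satisfies the same estimates for all large $s$, $t$ and $n$.
\end{lemma}

\begin{proof}
Choose $T$ so large that $e^{\gamma T}\ge2$, that $\int_0^Ta(\om\cdot s)\,ds\le(\bar a+\gamma)T$ for all $\om$, and that for $\la=0$
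$$
S_t\big((1-\al)\one_{x<0}\big)\ge(1-\al/3)\one_{x<c't}\qquad(T\le t\le2T).
$$
For small $\la_0$ and $\delta$, \eqref{shadow} and iteration give
\begin{equation}\label{advance}
J(t)\ge J(s)+c'(t-s)\qquad\text{whenever }t-s\ge T .
\end{equation}
Let
$$
\eta=\al e^{-\Lambda T},\qquad Z(t)=U(t)^{-1}(\eta),\qquad Y(t)=\inf\{y:U(t,\cdot)\le e^{-\nu(\cdot-y)}\}.
$$
Then $J\le Y+C$, and $Y(t)\le Y(s)+C(t-s)$ for $t\ge s$. By Proposition \ref{basic}(2) and \eqref{shadow}, there is an integer $k$, independent of small $\delta$, with
\begin{equation}\label{catch}
J(s+kT)\ge Z(s)-C .
\end{equation}

We have $U(s)-\min\{U(s),\eta\}\le\one_{x<Z(s)}$, and the solution starting from $\min\{U(s),\eta\}$ stays below $\al$ for a time $T$. By \eqref{lip} and \eqref{structure},
$$
U(s+T,x)\le e^{(h(\nu)+\bar a+2\gamma)T}e^{-\nu(x-Y(s))}+e^{(h(\nu)+\Lambda)T}e^{-\nu(x-Z(s))}.
$$
Call an integer $j$ {\it good} if $Y(jT)-Z(jT)<\Lambda T/\nu$. If $j$ is not good, the last estimate and \eqref{exponents} give
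\begin{equation}\label{slow}
Y((j+1)T)\le Y(jT)+(c'-\gamma/\nu)T .
\end{equation}
For the orbit of $X_0=0$, the integer $0$ is good. For an entire orbit with bounded oscillation, $Y-J$ is bounded, so \eqref{advance} and \eqref{slow} force arbitrarily negative good integers.

Let $(n+k+1)T\le t<(n+k+2)T$, and let $j$ be the last good integer not exceeding $n$. By \eqref{slow}, and then by \eqref{catch} and \eqref{advance},
$$
Y(t)\le Z(jT)+c'(n-j)T+C\le J(t)+C .
$$
This proves the bound on $U$ and the upper bound on $J(t)-J(s)$. The lower bound follows from \eqref{advance}, and from $J(t)\ge J(s-T)\ge J(s)-C$ when $t-s<T$.

The bound on $U$ gives $X_n(0)\le J(t_n)+C_\delta$. If $U(t_n)\ge\ell\ge1-\al$ on $\{x<y\}$, then \eqref{raise}, \eqref{lip} and \eqref{loss} give $U(t_{n+1})\ge\min\{b,\ell+\delta\}$ on $\{x<y-C_\delta\}$. After $N=\lceil1/\delta\rceil$ such steps we obtain $X_n(b)\ge J(t_{n-N})-C_\delta\ge J(t_n)-C_\delta$.
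\end{proof}

Lemma \ref{section} now applies. We obtain continuous $X_\om$ and $\rho$, depending on $\la$ and $\delta$, with
$$
\cT_\om X_\om=X_{\theta\om}+\rho(\om).
$$
Changing $\rho$ by a coboundary, we normalize $X_\om(1-\al)=0$. Write $\phi_\om=\phi_{X_\om}$ and $\hat c(\la)=\langle\rho\rangle/\langle\tau\rangle$.

For fixed $\delta$, the function $\hat c$ is continuous. Indeed, $\|X_\om\|_\infty\le C_\delta$ by Lemma \ref{width}. By \eqref{top}, the $n$th iterate of $0$ differs from $\sum_{j<n}\rho(\theta^j\om)$ by at most $2C_\delta$. So $\langle\rho\rangle$ is a uniform limit of continuous functions of $\la$.

\begin{proposition}\label{dichotomy}
Either $\phi_\om(x)$ is uniformly continuous on $\Sigma\times\R$, or $\rho$ has the form \eqref{resonant}.
\end{proposition}

\begin{proof}
The profile $\phi_{\om'}$ lies between the translates of $\phi_\om$ by $\pm\|X_{\om'}-X_\om\|_\infty$. All profiles equal $b$ on a fixed left half-line and $0$ on a fixed right half-line. So the first alternative holds if no $\phi_\om$ has a jump.

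The size of the jump of $\phi_\om$ at $x$ is the length of the interval $\{X_\om=x\}$. Suppose that $\phi_{\theta\om}$ has a jump, of any size, at $x$. Put $y=x+\rho(\om)$ and $\psi=S^\om_{\tau(\om)}\phi_\om$. Then $\cT_\om X_\om=y$ on an interval of positive length. Differentiating \eqref{defT}, we find $\ell$ such that $\psi^{-1}=y$ on $[\ell+\delta,\ell+2\delta]$. Thus $\psi$ has a jump of size at least $\delta$ at $y$. By \eqref{lip},
$$
\delta\le e^{\Lambda\tau(\om)}\sum_zk_{\tau(\om)}(z)\Big(\phi_\om\big((y+p\cdot z)-\big)-\phi_\om(y+p\cdot z)\Big).
$$
Hence there are $R,\delta'>0$, independent of $\om$ and $x$, such that $\phi_\om$ has a jump of size at least $\delta'$ at some point $y+p\cdot z$ with $|z|\le R$.

Let $P_\om$ be the set of points where $\phi_\om$ jumps by at least $\delta'$. We have shown that
$$
P_{\theta\om}+\rho(\om)\subset P_\om+\{p\cdot z:|z|\le R\}.
$$
Moreover $P_\om\subset\{X_\om(j\delta'):j\in\Z,\ 0\le j\delta'\le b\}$. The set $\{\om:P_\om\ne\emptyset\}$ is closed, nonempty, and mapped into itself by $\theta^{-1}$, so it equals $\Sigma$. Lemma \ref{label} gives \eqref{resonant}.
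\end{proof}

We next pass from regularized fronts to approximate solutions. Given a function $\xi(t)$, we write $w(t,x)=\min\{1,e^{-\mu(x-\xi(t))}\}$.

\begin{definition}[Approximate front]
A set of {\rm data} consists of a positive function $a\in C(\Omega)$ and positive constants $\Lambda,\al,\gamma,\mu,\nu,C_0,L,\sigma$ with $\mu<\nu$ and $L\ge d|p|$. Let $G\in\M$ satisfy \eqref{structure}. An {\rm $\ep$-front} for $G$ over $\om$, with Lipschitz position $\xi:\R\to\R$, is a bounded function $V(t,x)$ on $\R^2$, Lipschitz in $t$, such that
\begin{itemize}
\item[(F1)] $\mu(\xi(t)-\xi(s))\ge\int_s^t\big(h(\mu)+a(\om\cdot r)+2\gamma\big)dr-C_0$ for $s\le t$;
\item[(F2)] $|V_t-HV-G(\om\cdot t,V)|\le\ep w$;
\item[(F3)] $|V|\le C_0e^{-\nu(x-\xi)}$ everywhere, $V\ge1-\frac32\al$ for $x\le\xi-L$, $V\le\frac32\al$ for $x\ge\xi+L$, and $\sigma\le V\le1-\sigma$ in the {\rm core} $|x-\xi|\le L$.
\end{itemize}
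\end{definition}

The following weight serves to build barriers of Fife--McLeod type \cite{FM}.

\begin{lemma}\label{weight}
For every $\ep$-front there is $W$, Lipschitz in $t$, such that $e^{-C_0}w\le W\le w$ and $W_t-HW\ge0$ everywhere, and such that outside the core
$$
W_t-HW\ge\big(G_u(\om\cdot t,u)+\gamma\big)W\qquad\text{whenever }|u-V(t,x)|\le\al/2 .
$$
\end{lemma}

\begin{proof}
Put $B(t)=(h(\mu)+a(\om\cdot t)+2\gamma)/\mu$ and $\tilde\xi(t)=\inf_{s\ge t}\big(\xi(s)-\int_t^sB\big)$. Then $\tilde\xi$ is Lipschitz, $\tilde\xi'\ge B$, and $\xi-C_0/\mu\le\tilde\xi\le\xi$. Take $W=\min\{1,e^{-\mu(x-\tilde\xi(t))}\}$. We have $W_t-HW\ge0$ where $W=1$, and $W_t-HW\ge(a+2\gamma)W$ where $W<1$, in particular for $x\ge\xi+L$. The lemma follows from \eqref{structure} and (F3).
\end{proof}

For $\om\in\Sigma$, let $\xi$ be affine on each $[t_n,t_{n+1}]$, with $\xi(0)=0$ and $\xi(t_{n+1})-\xi(t_n)=\rho(\theta^n\om)$. For $t_n\le t<t_{n+1}$, put
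\begin{equation}\label{UV}
U(t)=S^{\theta^n\om}_{t-t_n}\phi_{\theta^n\om}(\cdot-\xi(t_n)),\qquad V(t)=U(t)+\frac{t-t_n}{t_{n+1}-t_n}D_n,
\end{equation}
where $D_n=U(t_{n+1})-U(t_{n+1}-)$.

\begin{proposition}\label{compare}
\begin{itemize}
\item[(1)] There are data independent of $\om,\la,\delta$, and numbers $\ep(\delta)\to0$ as $\delta\to0$, such that $V$ is an $\ep(\delta)$-front and $|V-U|\le\ep(\delta)w$. In the first alternative of Proposition \ref{dichotomy}, this remains true if $\rho$ is replaced in the definition of $\xi$ by any sufficiently close $\rho'\in C(\Sigma)$.
\item[(2)] Let $\eta>0$, and let $\delta$ be small depending on $\eta$. Suppose $\la,\la-\eta\in[-\la_0,\la_0]$. Let $u$ and $\tilde u$ solve \eqref{main} with the reactions $F^\la$ and $F^{\la-\eta}$, respectively, and a given front-like datum at time $s$. For each $\ep>0$ there is $R$, independent of $\om$ and $s$, such that for $t\ge s+R$
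\begin{align*}
u_z(t)&\ge1-\ep&&\text{if }p\cdot z\le\xi(t)-\xi(s)-R,\\
\tilde u_z(t)&\le\ep&&\text{if }p\cdot z\ge\xi(t)-\xi(s)+R.
\end{align*}
In particular,
\begin{equation}\label{sandwich}
c^*(F^{\la-\eta})\le\hat c(\la)\le c_*(F^\la).
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(1) The function $U$ comes from an entire orbit with bounded oscillation, and $J(t_n)=\xi(t_n)$. By \eqref{apriori}, $|J-\xi|\le C$. Then (F1) follows from \eqref{exponents}, \eqref{apriori} and unique ergodicity. By \eqref{loss} and \eqref{apriori},
\begin{equation}\label{impulse}
|D_n|\le\min\{2\sqrt\delta,Ce^{-\nu(x-\xi)}\}\le C\delta^{(1-\mu/\nu)/2}w .
\end{equation}
This gives (F2) and the bound on $V-U$. The first three bounds in (F3) follow from \eqref{apriori} for large $L$. For the last one, \eqref{pos} and \eqref{shadow} give
$$
U(t)\ge e^HU(t-1)-C\sqrt\delta,\qquad1-U(t)\ge e^{-\Lambda}e^H(1-U(t-1)).
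$$
Hence $U$ and $1-U$ have a positive lower bound on $|x-\xi|\le L+1$, independent of small $\delta$.

Replacing $\rho$ by $\rho'$ translates $U(t,\cdot+\xi(t))$ by at most $\|\rho'-\rho\|_\infty$. If this is small, \eqref{impulse} persists by uniform continuity, and so does (F3). Condition (F1) persists because of the slack in \eqref{exponents}.

(2) By Proposition \ref{basic}(2), at some sampling time within a bounded distance of $s$ the solution $u$ lies above a translate of $U(\cdot,\cdot+\xi(s))$ by a bounded amount. It stays above by \eqref{loss}. A second application of Proposition \ref{basic}(2) gives the estimate for $u$.

Let $\kappa=\min\{\al/2,\sigma/2,\eta\sigma/(4\Lambda+4\gamma)\}$ and $\bar V=V+\kappa W$. By Lemma \ref{weight} and (F2),
$$
\bar V_t-H\bar V-F^\la(\om\cdot t,\bar V)\ge\gamma\kappa W-\ep(\delta)w-(\Lambda+\gamma)\kappa\one_{|x-\xi|\le L}.
$$
In the core, $\eta\bar V(1-\bar V)\ge\eta\sigma/4\ge(\Lambda+\gamma)\kappa$. For small $\delta$ we also have $\ep(\delta)w\le\gamma\kappa W$ and $\bar V\ge U+\kappa W/2>0$. So $\bar V$ is a super-solution for $F^{\la-\eta}$ wherever $\bar V<1$. If $\sqrt\delta<\kappa/2$, then $\bar V\ge1$ for $x-\xi\le-C_\delta$. Thus a translate of $\bar V$ lies above $\tilde u$. Since $\bar V\le Cw$, the estimate for $\tilde u$ follows.

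Finally, $(\xi(t)-\xi(s))/(t-s)\to\hat c(\la)$ uniformly as $t-s\to\infty$, which gives \eqref{sandwich}.
\end{proof}

\section{Locked spreading speeds}

In this section, we show that locking excludes the first alternative of Proposition \ref{dichotomy}, and deduce Theorem \ref{thm1}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $c=c_*(F)$. By Lemma \ref{lower}, $F$ is pushed. Choose a sampling $(\Omega,\tau)$ as in Lemma \ref{sampling}(1), with $\tau$ outside the countable set
\begin{equation}\label{badtau}
\Big\{\frac{p\cdot k}{mc-p\cdot v}:\ k\in\Z^d,\ v\in\fS^d,\ m\ge1,\ mc\ne p\cdot v\Big\}.
\end{equation}
Take $\eta\in(0,\la_0)$ with $c_*(F^\la)=c$ for $|\la|\le\eta$, and then take $\delta$ small. Let $X,\rho$ correspond to $\la=0$, and $X^\eta,\rho^\eta$ to $\la=\eta$. By \eqref{sandwich},
$$
\langle\rho\rangle=\langle\rho^\eta\rangle=c\tau,\qquad c^*(F)=c .
$$

First, we compare the two fronts. Put $q(\om)=\max(X_\om-X^\eta_\om)$. Since $\cT$ is nondecreasing in $\la$,
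$$
X_{\theta\om}+\rho(\om)\le X^\eta_{\theta\om}+\rho^\eta(\om)+q(\om),
$$
so $q\circ\theta-q\le\rho^\eta-\rho$. Both sides are continuous with mean zero, and $\mathbb P$ has full support, so they are equal. The positions of the two fronts therefore differ by a bounded amount. Apply the first estimate of Proposition \ref{compare}(2) with $\la=0$ and the second with $\la=\eta$. This proves assertion (2), with $\xi$ replaced by the position built from $\rho$.

Next, suppose that $\phi_\om(x)$ is uniformly continuous. Put $\psi=S^\om_\tau\phi_\om$. By \eqref{loss}, $\psi\ge\phi_{\theta\om}(\cdot-\rho(\om))+\delta$ wherever the translated profile is positive. By \eqref{pos}, $\psi$ has a positive lower bound, uniform in $\om$, on the half-line $x\le\rho(\om)+X_{\theta\om}(0)+1$. Thus $\psi-\phi_{\theta\om}(\cdot-\rho(\om))$ is uniformly positive on that half-line. By uniform continuity, there is $s\in(0,1)$ such that
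$$
S^\om_\tau\phi_\om\ge\phi_{\theta\om}(\cdot-\rho(\om)-s)\qquad\text{for all }\om .
$$
Iterating and using Proposition \ref{basic}(2), we get $c_*(F)\ge c+s/\tau$, a contradiction.

By Proposition \ref{dichotomy}, $\rho$ has the form \eqref{resonant}. The function $r-I_\chi(\tau,\cdot)$ is continuous and $\Z^d$-valued. The space $\Omega$ is the closure of an orbit and hence connected, so this function is a constant $k$. Taking means gives $\tau(mc-p\cdot A(\chi))=p\cdot k$. Since $\tau$ avoids \eqref{badtau}, we have $mc=p\cdot A(\chi)$ and $p\cdot k=0$. This proves (1). It also shows that
$$
\sum_{j=0}^{n-1}\rho(\theta^j\om)=\frac{p\cdot I_\chi(n\tau,\om)}{m}+O(1)
$$
uniformly in $n$ and $\om$, which proves (2).

For (3), choose $z_n\in\Z^d$ with $p\cdot z_n-\xi(-n,\om)$ bounded, and solve \eqref{main} from the datum $\one_{p\cdot(z-z_n)<0}$ at time $-n$. A subsequence converges locally uniformly to an entire solution. It has the required limits by (2) and the identity $\xi(t+n,\om\cdot(-n))=\xi(t,\om)-\xi(-n,\om)$.
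\end{proof}

\section{Locked transition fronts}

In this section, we construct locked reactions and prove Theorems \ref{thm2} and \ref{thm3}. Both follow from a closing lemma. Its proof pulls the solution toward a step function, and then realizes this external force as a function of $(\om,u)$ alone.

\begin{lemma}\label{closing}
For every set of data there are $\ep_0,C>0$ with the following property. Let $0<\ep\le\ep_0$, let $G\in\M$ satisfy \eqref{structure}, and let $\xi(t,\om)=p\cdot I_\chi(t,\om)/m$ with $\chi\in C(\Omega,\T^d)$ and $m\ge1$. Let $\phi:\Omega\times\R\to[0,1]$ be continuous and nonincreasing in $x$, with $\phi=1$ for $x\le-R$ and $\phi=0$ for $x\ge R$, for some $R$. Suppose that over every $\om$ there is an $\ep$-front $V$ for $G$, with position $\xi(\cdot,\om)$, such that
$$
|V(t,x)-\phi(\om\cdot t,x-\xi(t,\om))|\le\ep w(t,x).
$$
Then there is a locked $\tilde G\in\M$ with $\|\tilde G-G\|\le C\ep$ and $c_*(\tilde G)=p\cdot A(\chi)/m$.
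\end{lemma}

\begin{proof}
{\it Step 1. A step function close to $\phi$.} Replacing $(m,\chi)$ by $(Nm,N\chi)$, we may take $m$ as large as we wish. Put $D=m^{-1}\Z^d$ and
$$
\tilde\Omega=\{(\om,\zeta)\in\Omega\times\R^d:\ m\zeta\equiv\chi(\om)\bmod\Z^d\}.
$$
The flow lifts to $\tilde\Omega$ by $\zeta(t)=\zeta+I_\chi(t,\om)/m$. The fiber over each $\om$ is a coset of $D$.

Let $\pi(y)=\prod_j(1-m|y_j|)_+$, so that $\sum_{z\in D}\pi(z-y)=1$. With $e=p/|p|^2$ and a small $\ep'>0$, define
\begin{gather*}
q(\om,y)=\int_\R\pi(y-se)\,\big(-d_s\phi(\om,s)\big)+\ep'(d-|y|)_+,\\
\Phi(\om,\zeta,x)=\sum_{z\in D,\ p\cdot z>x}q(\om,z-\zeta).
\end{gather*}
The function $q$ is continuous and nonnegative, and it vanishes for $|y|\ge R'$, for some $R'$. The mass of $-d\phi$ at $s$ is distributed among points $z$ with $|p\cdot(z-\zeta)-s|\le d|p|/m$. So for large $m$, and then small $\ep'$,
$$
|\Phi(\om,\zeta,x)-\phi(\om,x-p\cdot\zeta)|\le\ep .
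$$
The function $\Phi$ has three properties:
\begin{itemize}
\item[(a)] it is nonincreasing in $x$;
\item[(b)] it is continuous in $(\om,\zeta)$ for the supremum norm in $x$;
\item[(c)] it is invariant under $(\zeta,x)\mapsto(\zeta+z,x+p\cdot z)$ for $z\in D$.
\end{itemize}

\smallskip
{\it Step 2. A damped equation.} Take a smooth $\beta:\R\to[0,1]$ supported in $[\sigma/4,1-\sigma/4]$ and equal to $1$ on $[\sigma/2,1-\sigma/2]$. Put $K=\Lambda+\gamma$. For $(\om,\zeta)\in\tilde\Omega$, consider
\begin{equation}\label{damped}
u_t=Hu+N(t,x,u),\qquad N=G(\om\cdot t,u)+K\beta(u)\big(\Phi(\om\cdot t,\zeta(t),x)-u\big).
\end{equation}
Translate $V$ and its weight $W$ by $p\cdot\zeta$, so that their position is $p\cdot\zeta(t)$. Then $|\Phi-V|\le2\ep$. Choose $\kappa\le\min\{\al,\sigma\}/2$ and $\ep_0$ with $K\|\beta'\|_\infty(\kappa+2\ep_0)\le\gamma/2$. For $|u-V|\le\kappa$ we have $N_u\le-\gamma$ in the core, and $N_u\le G_u+\gamma/2$ outside it. By Lemma \ref{weight},
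\begin{equation}\label{contract}
W_t-HW-N_u(t,x,u)W\ge\tfrac\gamma2W\qquad\text{whenever }|u-V(t,x)|\le\kappa .
\end{equation}

By (F3), $W\ge1/C$ wherever $\beta(V)\ne0$. Hence $V$ solves \eqref{damped} up to an error $C\ep W$. It follows that $V\pm C_1\ep W$ are super- and sub-solutions for a suitable $C_1\ge e^{C_0}$, provided that $C_1\ep_0\le\kappa/2$.

Let $\psi^s$ solve \eqref{damped} for $t\ge s$ with datum $\phi(\om\cdot s,x-p\cdot\zeta(s))$. It takes values in $[0,1]$ and stays between these barriers. By \eqref{contract}, for $s'\le s\le t$,
\begin{equation}\label{cauchy}
|\psi^s(t,x)-\psi^{s'}(t,x)|\le2C_1\ep\,e^{-\gamma(t-s)/2}W(t,x).
\end{equation}
As $s\to-\infty$, $\psi^s$ therefore converges to an entire solution $\psi(t,x)=\Psi(\om\cdot t,\zeta(t),x)$ with $|\psi-V|\le C_1\ep W$. Each $\psi^s(0,\cdot)$ has the properties (a), (b), (c), and the convergence is uniform. So $\Psi$ has them too.

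For fixed $t-s$, comparison with linear equations shows that $\psi^s\to1$ as $x-p\cdot\zeta(t)\to-\infty$, and that $\psi^s=O(e^{-\nu(x-p\cdot\zeta(t))})$. Together with \eqref{cauchy}, this gives, uniformly in $t$ and $(\om,\zeta)$,
\begin{equation}\label{tails}
\psi\to1\ \text{ as }x-p\cdot\zeta(t)\to-\infty,\qquad\psi/W\to0\ \text{ as }x-p\cdot\zeta(t)\to+\infty .
\end{equation}

\smallskip
{\it Step 3. The jumps of $\psi$.} The left limit $\psi(t,x-)$ solves \eqref{damped} with $\Phi$ replaced by its left limit. So $j(t,x)=\psi(t,x-)-\psi(t,x)\ge0$ satisfies
$$
j_t\ge Hj-Cj+K\beta(\psi)\big(\Phi(\cdot,\cdot,x-)-\Phi(\cdot,\cdot,x)\big).
$$
Given $z\in D$, choose $z'\in z+\Z^d$ with $|z'-\zeta(-1)|<d$. For $t$ near $-1$, the point $p\cdot z'$ lies in the core, where $\beta(\psi)=1$, and $q(\om\cdot t,z'-\zeta(t))>0$. The source term is thus positive there. Since the random walk kernel is positive, $j(0,p\cdot z)>0$.

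By (b), (c) and compactness, there is $r>0$ such that
$$
\Psi(\om,\zeta,(p\cdot z)-)-\Psi(\om,\zeta,p\cdot z)\ge4r\qquad(z\in D,\ |z-\zeta|\le R').
$$
Let $M_z(\om,\zeta)$ be the midpoint of this jump.

\smallskip
{\it Step 4. The new reaction.} Take a smooth nondecreasing $\Theta$ with $\Theta=0$ on $(-\infty,-1]$ and $\Theta=1$ on $[1,\infty)$. Define
$$
Q(\om,u)=\sum_{z\in D}q(\om,z-\zeta)\,\Theta\Big(\frac{u-M_z(\om,\zeta)}{r}\Big),\qquad\tilde G=G+K\beta(u)(Q-u).
$$
By (c), $Q$ does not depend on the choice of $\zeta$ over $\om$. By (b), $Q$ and $Q_u$ are continuous. For each $z$ contributing to the sum, we have $\Psi(\om,\zeta,x)\ge M_z+2r$ if $x<p\cdot z$, and $\Psi(\om,\zeta,x)\le M_z-2r$ if $x\ge p\cdot z$. Hence
\begin{equation}\label{agree}
Q(\om,u)=\Phi(\om,\zeta,x)\qquad\text{whenever }|u-\Psi(\om,\zeta,x)|\le r .
\end{equation}

We now estimate $Q-u$ on the support of $\beta$. We have $|\Psi-\phi(\om,\cdot-p\cdot\zeta)|\le C_2\ep$ with $C_2=C_1+1$. If $C_2\ep_0<\sigma/4$, continuity of $\phi$ gives $x$ with $\phi(\om,x-p\cdot\zeta)=u+C_2\ep$. Then $u\le\Psi(\om,\zeta,x)$, and since $Q$ is nondecreasing in $u$,
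$$
Q(\om,u)\le\Phi(\om,\zeta,x)\le u+(C_2+1)\ep .
$$
The lower bound is obtained in the same way. Thus $\|\tilde G-G\|\le C\ep$. Since $G\ge\gamma u(1-u)$, we have $\tilde G\in\M$ for small $\ep_0$.

\smallskip
{\it Step 5. Locking.} Let $\kappa'=\min\{r,\kappa/2\}$. By \eqref{agree}, $\tilde G(\om\cdot t,u)=N(t,x,u)$ for $|u-\psi(t,x)|\le\kappa'$. By \eqref{contract}, $\psi\pm\kappa'W$ are super- and sub-solutions of \eqref{planar} for $\tilde G$, with margin $\gamma\kappa'W/2$. As $\psi\le CW$, they remain so for $\tilde G^\la$ when $|\la|$ is small.

By \eqref{tails}, $\psi+\kappa'W\ge1$ far behind $p\cdot\zeta(t)$, and it tends to $0$ ahead. Also $\psi-\kappa'W$ has supremum less than $1$, is at least $\frac12$ far behind, and is negative far ahead. All these statements are uniform. By Proposition \ref{basic}(2), after a bounded time every front-like solution for $\tilde G^\la$ lies between translates of the two barriers. Using Proposition \ref{basic}(2) again, we conclude that
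$$
c_*(\tilde G^\la)=c^*(\tilde G^\la)=p\cdot A(\chi)/m\qquad\text{for all small }|\la|.\qedhere
$$
\end{proof}

Next, we prove Theorem \ref{thm2}. We prescribe a front and read off the reaction, as in the inverse method of \cite{FZK}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Locked speeds are positive labels, by Theorem \ref{thm1} and Lemma \ref{lower}.

Conversely, let $c=p\cdot A(\chi)/m>0$. The function $h'$ increases from $0$ to $\infty$, and $h(s)/s<h'(s)$ for $s>0$. So there is $\nu>0$ with $h(\nu)/\nu<c<h'(\nu)$. By \eqref{smooth}, we may assume that $\xi=p\cdot I_\chi/m$ satisfies $\partial_t\xi(t,\om)=v(\om\cdot t)$, where $v$ is continuous, has mean $c$, and $\nu v>h(\nu)$. Put $b_j=2\cosh\nu p_j-2$ and
$$
G(\om,u)=u(1-u)\Big(\nu v(\om)-\sum_{j=1}^d\frac{b_j(1-2u)}{1+b_ju(1-u)}\Big).
$$
The bracket is at least $\nu v-h(\nu)>0$, so $G\in\M$. The function $\phi_0(x)=(1+e^{\nu x})^{-1}$ satisfies
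$$
\phi_0(\cdot+p_j)+\phi_0(\cdot-p_j)-2\phi_0=\frac{b_j\phi_0(1-\phi_0)(1-2\phi_0)}{1+b_j\phi_0(1-\phi_0)} .
$$
Hence $V=\phi_0(x-\xi(t,\om))$ solves \eqref{planar} with reaction $G$.

The function $a=G_u(\cdot,0)$ has mean $\bar a=\nu c-h(\nu)$. Since $h'(\nu)>c$, we have $h(\mu)+\bar a<\mu c$ for $\mu$ slightly less than $\nu$. So \eqref{structure}, (F1) and (F3) hold for suitable data, and $V$ is an $\ep$-front for every $\ep>0$. For small $s>0$, put
\begin{equation}\label{truncate}
\mathcal C_s(u)=\min\Big\{1,\frac{(u-s)_+}{1-2s}\Big\}.
$$
Since $\mu<\nu$, we have $|\mathcal C_s(\phi_0)-\phi_0|\le\ep_0\min\{1,e^{-\mu x}\}$ when $s$ is small. Lemma \ref{closing}, with $\phi=\mathcal C_s(\phi_0)$, gives a locked reaction with speed $c$.
\end{proof}

We finally prove Theorem \ref{thm3}.

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{lower}, the pushed set is open and contains the locked set. The locked set is open by comparison. Part (1) follows from Theorem \ref{thm2}, since $c_*(F^\la)$ is nondecreasing in $\la$. It remains to prove density.

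Let $\fS\ne\{0\}$, and let $F$ be pushed but not locked. Use the sampling of Lemma \ref{sampling}(2). Take an arbitrarily small $\la_1\in(0,\la_0/2)$, put $\eta=\la_1/2$, and take $\delta$ arbitrarily small.

First, we select a continuous profile. By \eqref{sandwich}, and because $F$ is not locked,
$$
\hat c(-\la_1)\le c_*(F^{-\la_1})<c_*(F^{\la_1/2})\le\hat c(\la_1).
$$
The continuous function $\hat c$ therefore takes uncountably many values on $[-\la_1,\la_1]$. By the last assertion of Lemma \ref{label}, we can fix $\la$ in this interval for which $\rho$ is not of the form \eqref{resonant}. By Proposition \ref{dichotomy}, $\phi_\om(x)$ is uniformly continuous.

Next, we adjust the position. The function $\rho$ is cohomologous to its Birkhoff averages, which converge uniformly to $\langle\rho\rangle$. So there are functions
$$
\rho'=p\cdot k/m+g\circ\theta-g,\qquad k\in\Z^d,\ m\ge1,\ g\in C(\Sigma),
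$$
arbitrarily close to $\rho$. Choose one to which Proposition \ref{compare}(1) applies, and define $\xi,U,V$ with it. Since the flow is a suspension, $\xi$ extends to a continuous additive cocycle $\xi(t,\om)$ on $\Omega$. Translating $V$ in $t$ and $x$ gives an $\ep(\delta)$-front with this position over every $\om\in\Omega$. Extend $g$ to $\Omega$ by
$$
g(\om\cdot t)=g(\om)+\xi(t,\om)-\frac{p\cdot k}{m}I_{\chi_1}(t,\om)\qquad(\om\in\Sigma,\ 0\le t\le\tau(\om)).
$$
The values at $t=\tau(\om)$ are consistent, so $g$ is continuous. The map $\chi=k\chi_1+mg\,p/|p|^2$ from $\Omega$ to $\T^d$ then satisfies $\xi=p\cdot I_\chi/m$.

It remains to construct $\phi$. For $\om\in\Sigma$ and $0\le t\le\tau(\om)$, put
$$
\tilde\phi(\om\cdot t,x)=(1-s)\,(S^\om_t\phi_\om)(x+\xi(t,\om))+s\,\phi_{\theta\om}(x),\qquad s=\Big(1-\frac{\tau(\om)-t}{\ep_1}\Big)_+,
$$
where $0<\ep_1<\min\tau$. This function is continuous on $\Omega\times\R$ and nonincreasing in $x$. It is bounded by $Ce^{-\nu x}$, and it exceeds $1-2\sqrt\delta$ on a fixed left half-line. If $\ep_1$ is small, \eqref{impulse} and uniform continuity show that it differs from $U(t,x+\xi(t,\om))$ by at most $3\sqrt\delta$.

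Let $\phi=\mathcal C_{2\sqrt\delta}(\tilde\phi)$, with $\mathcal C$ as in \eqref{truncate}. Then $\phi=1$ on a fixed left half-line, $\phi=0$ on a fixed right half-line, and
$$
|V(t,x)-\phi(\om\cdot t,x-\xi(t,\om))|\le C\min\{\sqrt\delta,e^{-\nu(x-\xi)}\}\le C\delta^{(1-\mu/\nu)/2}w .
$$
The data do not depend on $\delta$ or $\la$. For small $\delta$, Lemma \ref{closing} therefore applies to $G=F^\la$. It gives a locked reaction $\tilde G$ with $\|\tilde G-F\|\le\la_1+o(1)$ as $\delta\to0$. Since $\la_1$ is arbitrarily small, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD} A. Avila, J. Bochi and D. Damanik, Opening gaps in the spectrum of strictly ergodic Schr\"odinger operators, J. Eur. Math. Soc. 14 (2012), 61--106.

\bibitem{BH} H. Berestycki and F. Hamel, Generalized transition waves and their properties, Comm. Pure Appl. Math. 65 (2012), 592--648.

\bibitem{BJ} K. Bjerkl\"ov and T. J\"ager, Rotation numbers for quasiperiodically forced circle maps: mode-locking vs. strict monotonicity, J. Amer. Math. Soc. 22 (2009), 353--362.

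\bibitem{CMV} J. W. Cahn, J. Mallet-Paret and E. S. Van Vleck, Traveling wave solutions for systems of ODEs on a two-dimensional spatial lattice, SIAM J. Appl. Math. 59 (1998), 455--493.

\bibitem{CS} F. Cao and W. Shen, Spreading speeds and transition fronts of lattice KPP equations in time heterogeneous media, arXiv:1608.00651.

\bibitem{CS2} F. Cao and W. Shen, Stability and uniqueness of generalized traveling waves of lattice Fisher-KPP equations in heterogeneous media, arXiv:1901.02599.

\bibitem{CAV} R. Carretero-Gonz\'alez, D. K. Arrowsmith and F. Vivaldi, Mode-locking in coupled map lattices, Physica D 103 (1997), 381--403.

\bibitem{CNP} D. Coronel, A. Navas and M. Ponce, On bounded cocycles of isometries over a minimal dynamics, arXiv:1101.3523.

\bibitem{CF} R. Coutinho and B. Fernandez, Fronts and interfaces in bistable extended mappings, Nonlinearity 11 (1998), 1407--1433.

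\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.

\bibitem{FZK} S. Flach, Y. Zolotaryuk and K. Kladko, Moving lattice kinks and pulses: an inverse method, Phys. Rev. E 59 (1999), 6105--6115.

\bibitem{GH} W. H. Gottschalk and G. A. Hedlund, Topological Dynamics, Amer. Math. Soc., 1955.

\bibitem{HRRS} M. Holzer, Z. Richey, W. Rush and S. Schmidgall, Locked fronts in a discrete time discrete space population model, arXiv:2009.05633.

\bibitem{JZ} Z. Jin and T. Zhou, Spreading speeds for nonlocal Fisher-KPP equations with time-dependent asymmetric kernels, arXiv:2606.15226.

\bibitem{J} R. Johnson, Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients, J. Differential Equations 61 (1986), 54--78.

\bibitem{JM} R. Johnson and J. Moser, The rotation number for almost periodic potentials, Comm. Math. Phys. 84 (1982), 403--438.

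\bibitem{LZ} X. Liang and X.-Q. Zhao, Asymptotic speeds of spread and traveling waves for monotone semiflows with applications, Comm. Pure Appl. Math. 60 (2007), 1--40.

\bibitem{MP} J. Mallet-Paret, The global structure of traveling waves in spatially discrete dynamical systems, J. Dynam. Differential Equations 11 (1999), 49--127.

\bibitem{NR} G. Nadin and L. Rossi, Propagation phenomena for time heterogeneous KPP reaction-diffusion equations, J. Math. Pures Appl. 98 (2012), 633--653.

\bibitem{Sc} S. Schwartzman, Asymptotic cycles, Ann. of Math. 66 (1957), 270--284.

\bibitem{Sh} W. Shen, Spreading and generalized propagating speeds of discrete KPP models in time varying environments, Front. Math. China 4 (2009), 523--562.

\bibitem{VT} H.-H. Vo and C.-B. Trang, Generalized transition fronts and spectral speed asymptotics in heterogeneous cooperative systems, arXiv:2610.39199.

\bibitem{WMGK} C.-H. Wang, S. Matin, A. B. George and K. S. Korolev, Pinned, locked, pushed, and pulled traveling waves in structured environments, arXiv:1806.02480.

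\bibitem{WZJ} J. Wang, Q. Zhou and T. J\"ager, Genericity of mode-locking for quasiperiodically forced circle maps, arXiv:1607.01700.

\bibitem{We} H. F. Weinberger, Long-time behavior of a class of biological models, SIAM J. Math. Anal. 13 (1982), 353--396.

\bibitem{Zh} Z. Zhang, On topological genericity of the mode-locking phenomenon, arXiv:1712.02481.

\bibitem{Zl} A. Zlato\v s, Generalized traveling waves in disordered media: existence, uniqueness, and stability, Arch. Ration. Mech. Anal. 208 (2013), 447--480.

\end{thebibliography}

\end{document}
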